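\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\smgd}{\textsf{SMGD}\xspace}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\segm}{SegmentMatch}
\DeclareMathOperator{\colm}{ColumnMatch}
\DeclareMathOperator{\blockm}{BlockMatch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title{Near-Optimal Quantum Pattern Matching in Generalized Degenerate Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{generalized degenerate (GD) string} consists of $n$ consecutive segments, each a set of equally long strings, with $N$ characters in total. Equi, Khan and M\"akinen (2026) gave a quantum algorithm that finds a pattern of length $m$ in a GD string in $\tilde O(\sqrt{mnN})$ time, and left lower bounds open. We reduce the time to $\tilde O(\sqrt{mN})$, with polylogarithmic working space. We also prove that this dependence on $m$ and $N$ is essentially the best possible. For every fixed $\varepsilon>0$ and all $m\le n\le N/4$, every quantum algorithm needs $\tilde\Omega(m^{1/2-\varepsilon}\sqrt N)$ queries, and for $m\le\sqrt N$ the $\varepsilon$ can be dropped. The lower bounds are unconditional and hold for a known binary pattern. As a by-product, we obtain linear-size DNF formulas on $\nu$ variables with quantum query complexity $\Omega(\nu^{3/4-\varepsilon})$, nearly matching an upper bound of Childs, Kimmel and Kothari.
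\end{abstract}

\section{Introduction}
\label{sec:intro}
Exact string matching asks whether a pattern occurs in a text. It takes linear time classically~\cite{KMP77}, and Ramesh and Vinay~\cite{RV03} obtained a nearly quadratic quantum speed-up. Quantum speed-ups are now known for many other string problems~\cite{LS23,AJ23}, for matching with wildcards~\cite{SS25}, and for matching in some classes of labeled graphs~\cite{DGT22,EGM23}.

\emph{Generalized degenerate (GD) strings}~\cite{Alzamel18} are more expressive than plain texts and more structured than labeled graphs. The text is cut into $n$ segments, and each segment offers a set of alternative strings of a common length. We write $N$ for the total number of characters, $W$ for the sum of the $n$ common lengths, and $m$ for the length of the pattern.

\begin{problem}[String Matching in Generalized Degenerate Strings (\smgd)]\mbox{}\\
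\textsc{input}: A GD string $T$ and a string $P$.\\
\textsc{output}: Whether $P$ is a substring of a text obtained by choosing one string from every segment of $T$.
\end{problem}

Classically, Ascone et al.~\cite{Ascone24} solve \smgd in $O(mn+N)$ time, and Gabory~\cite{Gab26} solves it in $\tilde O(N\sqrt m)$ time. Equi, Khan and M\"akinen~\cite{EKM26} gave quantum algorithms running in $\tilde O(N+W\sqrt m)$ and $\tilde O(\sqrt{mnN})$ time, the latter with $O(\log m+n\log N)$ qubits. They suggested that a conditional lower bound with exponent $3/2$ might hold when $m$, $n$ and $N$ are comparable. We know of no faster quantum algorithm, and of no earlier quantum lower bound specific to \smgd.

\subsection*{Our Results}
Our first result removes the factor $\sqrt n$ from the main bound of~\cite{EKM26}. The notations $\tilde O$ and $\tilde\Omega$ hide factors polylogarithmic in $N$.

\begin{theorem}
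\label{thm:upper}
For a pattern of length $m$ and a GD string with $N$ characters, \smgd can be solved in $\tilde O(\sqrt{mN})$ quantum time with $\tilde O(1)$ working qubits and success probability at least $2/3$. If there is an occurrence, the starting column of one is reported within the same bounds.
\end{theorem}

Since $m\le N$ in any nontrivial instance, this time is always $\tilde O(N)$. Up to logarithmic factors, it is therefore never worse than any of the four bounds above.

Our second result takes most of the work. Let $Q(m,n,N)$ be the bounded-error quantum query complexity of \smgd on binary instances with parameters $m$, $n$ and $N$.

\begin{theorem}
\label{thm:lower}
Let $1\le m,n\le N/4$.
\begin{enumerate}
\item[(i)] $Q(m,n,N)=\tilde\Omega(\sqrt{\mu N})$ for $\mu=\min\{m,n,\sqrt N\}$.
\item[(ii)] For every fixed $\varepsilon>0$, $Q(m,n,N)=\tilde\Omega(\mu^{1/2-\varepsilon}\sqrt N)$, both for $\mu=\min\{m,n\}$ and for $\mu=\min\{m,n^2,\sqrt N\}$. The hidden factors depend on $\varepsilon$.
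\end{enumerate}
This holds even if the pattern and the dimensions of all segments are known in advance.
\end{theorem}

Thus Theorem~\ref{thm:upper} is optimal up to logarithmic factors when $m\le\min\{n,\sqrt N\}$. It is optimal up to a further factor $m^\varepsilon$ when $m\le n$ or $m\le\min\{n^2,\sqrt N\}$. In particular, the exponent of the worst-case complexity in terms of $m$ and $N$ is determined for all $m\le N/4$. We do not determine the complexity for GD strings with fewer segments than these ranges allow. As in~\cite{EKM26}, the input is not preprocessed, so the strings of a segment may be listed in any order. The lower bounds rely on this.

\subsection*{Technical Overview}
The algorithm of~\cite{EKM26} searches over $m$ shifts of the pattern and scans the segments sequentially for each shift. Once a starting column is fixed, however, the segments can be tested independently, so we can \emph{search} for a segment that fails. The resulting AND-OR formula has at most $mN$ character comparisons, which already suggests the bound $\sqrt{mN}$~\cite{ACRSZ10}. The formula can be very unbalanced and is too large to write down. In Sections~\ref{sec:algo} and~\ref{sec:analysis} we evaluate it with an elementary version of Ambainis's variable-time search~\cite{Amb10}.

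For the lower bound, Section~\ref{sec:lower} encodes a DNF formula $f$ in a GD string. Each term becomes a shift of the pattern, and a variable is false when a certain string is missing from one of many segments. Missing items are expensive to detect, as in the lower bound for surjectivity~\cite{BM12}. Each variable costs about $\sqrt N$ queries, and we show that this cost multiplies the complexity of $f$ although the variables share memory cells. There is room for about $\sqrt N$ variables, so taking $f$ to be an OR proves Theorem~\ref{thm:lower}(i).

Longer patterns call for a DNF with about $h$ variables and $h^2$ terms that needs almost $h$ queries. It must also have a linear structure, so that shifting one pattern produces all its terms. Section~\ref{sec:dropping} constructs it by sampling vertices of the expander of Kalev and Ta-Shma~\cite{KT22}. The adversary matrix has the shape used by Belovs and \v Spalek~\cite{BS13} and Belovs and Rosmanis~\cite{BR14}. The main new step is the choice of its coefficients, which come from a constant number of concave programs.

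\section{Preliminaries}
\label{sec:prelim}

\subsection{Generalized Degenerate Strings}
Let $[a..b]=\{a,\ldots,b\}$. In a GD string $T=T[1]\cdots T[n]$, each \emph{segment} $T[i]$ is a nonempty set of strings of length $k_i\ge1$. Characters have $O(\log N)$ bits. For $0\le i\le n$ let
\[
c_i=\sum_{j\le i}k_j,\qquad o_i=\sum_{j\le i}|T[j]|\,k_j ,
\]
so that $W=c_n$ and $N=o_n$. Segment $T[i]$ occupies the \emph{columns} $[c_{i-1}+1..c_i]$. Placing $P$ at column $p\le W-m+1$ puts $P[j]$ in column $p+j-1$. Strings of different segments are chosen independently. Hence $P$ occurs at $p$ if and only if every segment meeting $[p..p+m-1]$ has a string that agrees with $P$ on their common columns.

The segments are stored consecutively in one array, each as a list of its strings. The layout is given by the offsets $o_i$, which address the segments, and the column boundaries $c_i$. Random access to segments and to their first columns is also used in~\cite{EKM26}.

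Let $\vol(c)$ be the number of characters in the first $c$ columns. It equals $o_{i-1}+(c-c_{i-1})|T[i]|$ for $c_{i-1}\le c\le c_i$, and $N$ for $c\ge W$. Binary search computes it in $\tilde O(1)$ time.

\subsection{Quantum computation}
The input arrays can be read in superposition at unit cost. Time counts these queries together with elementary gates. We use Grover's search in the following form.

\begin{theorem}[\cite{Grover96,BHMT02,HMW03}]
\label{thm:search}
Suppose that a quantum procedure decides in time $t$, with error at most $1/3$, whether a given $j\in[1..r]$ is marked, where $r=N^{O(1)}$. Then one can find a marked element, or report that none exists, in time $\tilde O(t\sqrt r)$ with error at most $1/3$. The working space grows by a factor $\tilde O(1)$.
\end{theorem}

For the space bound, take the majority of $O(\log N)$ runs of the procedure, uncompute, and reuse the registers in every Grover iteration. Repetition also makes the error of any of our procedures inverse polynomial in $N$ at logarithmic cost. We use this without further mention.

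Let $f$ be a possibly partial Boolean-valued function on strings over a finite alphabet. An \emph{adversary matrix} for $f$ is a nonzero real matrix $\Gamma$ with rows labeled by $1$-inputs and columns labeled by $0$-inputs. Labels may repeat. Let $\Delta_j[x,x']$ be $1$ if $x_j\ne x'_j$ and $0$ otherwise. We write $\circ$ for the entrywise product, and $\|\cdot\|$ for the Euclidean and spectral norms.

\begin{theorem}[\cite{HLS07}; see \cite{BS13} for repeated labels]
\label{thm:adv}
The bounded-error quantum query complexity of $f$ is $\Omega(\Adv(f))$, where
\[
\Adv(f)=\sup_\Gamma\frac{\|\Gamma\|}{\max_j\|\Gamma\circ\Delta_j\|}.
\]
\end{theorem}

For the OR and the AND of $r$ bits, $\Adv$ equals $\sqrt r$.

\section{Quantum Algorithm}
\label{sec:algo}

\subsection{Weighted Search}
Consider items with positive integer weights $w_1,\ldots,w_r$ of total at most $Z$, where heavier items take longer to test. Lay the items out as consecutive intervals of lengths $w_1,\ldots,w_r$ in $[1..Z]$. For each power of two $u\le Z$, \emph{weighted search} applies Theorem~\ref{thm:search} to the multiples of $u$ in $[1..Z]$. A multiple is accepted if it lies in the interval of an item that has weight less than $2u$ and is marked. The item is located by binary search on the prefix sums of the weights.

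\subsection{Final Quantum Algorithm}
We assume $m\le W$, since otherwise there is no occurrence. The algorithm computes three Boolean functions.
\begin{itemize}
\item $\segm(p,i)$ tells whether some string of $T[i]$ agrees with $P$, placed at $p$, on their $\ell_{p,i}\ge1$ common columns. We run a weighted search over the strings of $T[i]$, each of weight $\ell_{p,i}$. A string is tested by searching for a mismatch.
\item $\colm(p)$ tells whether $P$ occurs at $p$. We run a weighted search over the segments meeting $[p..p+m-1]$, with weights $|T[i]|\ell_{p,i}$, for one with $\segm(p,i)=0$. We accept if there is none.
\item $\blockm(j)$ tells whether $P$ occurs at a column of $[(j-1)m+1..jm]$. We run an ordinary search over these columns with $\colm$, rejecting those beyond $W-m+1$.
\end{itemize}
The outermost procedure is a weighted search over $j\in[1..\lceil W/m\rceil]$ for a block with $\blockm(j)=1$. Block $j$ has weight
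\[
w_j=\vol((j+1)m)-\vol((j-1)m).
\]

\subsection{Reporting Occurrences}
If the outermost search returns a block $j$, we repeat the search inside $\blockm(j)$ and output the column it finds.

\section{Analysis}
\label{sec:analysis}
We first bound the cost of one weighted search and then go through the levels of the algorithm.

\begin{lemma}
\label{lem:weighted}
Let $Z=N^{O(1)}$ and $t\ge1$, and suppose that prefix sums of the weights can be computed in $\tilde O(1)$ time. Suppose that for every $w$ there is a bounded-error test, running in time $\tilde O(t\sqrt w)$, that is valid for all items of weight at most $w$. Then weighted search finds a marked item, or reports that none exists, with bounded error in time $\tilde O(t\sqrt Z)$.
\end{lemma}
\begin{proof}
The interval of an item with weight in $[u..2u-1]$ contains a multiple of $u$. So every marked item is visible in some round, and only marked items are accepted. Round $u$ searches at most $Z/u$ points with the test for $w=2u$, which takes time $\tilde O(\sqrt{Z/u}\cdot t\sqrt{2u})=\tilde O(t\sqrt Z)$. There are $O(\log N)$ rounds.
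\end{proof}

The schedule of a weighted search depends only on the bound $Z$. It can therefore run in superposition over different lists of items that share this bound.

\begin{lemma}
\label{lem:column}
Given $w\ge\vol(p+m-1)-\vol(p-1)$, the value $\colm(p)$ is computed with bounded error in time $\tilde O(\sqrt w)$.
\end{lemma}
\begin{proof}
Two strings of length at most $w'$ are compared in time $\tilde O(\sqrt{w'})$ by Theorem~\ref{thm:search}. By Lemma~\ref{lem:weighted}, $\segm(p,i)$ then takes time $\tilde O(\sqrt{w''})$ for any given $w''\ge|T[i]|\ell_{p,i}$. In $\colm(p)$, the weights up to segment $i$ sum to
\[
\vol(\min\{c_i,p+m-1\})-\vol(p-1)\le w.
\]
A second application of Lemma~\ref{lem:weighted} gives the time bound. Correctness follows from the characterization of occurrences in Section~\ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every column $p$ of block $j$ satisfies $\vol(p+m-1)-\vol(p-1)\le w_j$. By Lemma~\ref{lem:column} and Theorem~\ref{thm:search}, $\blockm(j)$ takes time $\tilde O(\sqrt{mw})$ for any given $w\ge w_j$. The block weights telescope:
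\[
w_1+\cdots+w_j=\vol((j+1)m)+\vol(jm)-\vol(m)\le2N.
\]
Lemma~\ref{lem:weighted} with $t=\sqrt m$ and $Z=2N$ gives time $\tilde O(\sqrt{mN})$. Reporting costs at most as much again. Searches are nested to depth five, and each level multiplies the space by $\tilde O(1)$.
\end{proof}

\section{Quantum Lower Bound}
\label{sec:lower}
We first describe the formulas that we can encode. Let $q$ be a prime and identify the field $\F=\F_q$ with $[0..q-1]$. Let $1\le d\le D$, let $\pi_1,\ldots,\pi_Y\colon\F^D\to\F^d$ be linear maps, and let $V$ be a subset of $U=[1..Y]\times\F^d$. The corresponding \emph{coset formula} on $x\in\{0,1\}^V$ is
\[
f(x)=\bigvee_{s\in\F^D}\ \bigwedge_{v\in L_s}x_v,
\qquad L_s=\{(y,\pi_y(s)):y\in[1..Y]\}\cap V .
\]
We assume from now on that $N$ is larger than a suitable constant, and set
\[
\kappa=1+\lceil\log_2N\rceil,\qquad h=q^d,\qquad B=(2q)^D,\qquad m_0=\kappa(Y+1)B.
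\]

\begin{lemma}
\label{lem:embed}
Let $m,n\le N/4$ and let $f$ be a nonconstant coset formula with $4m_0\le m$ and $8Yh^2\kappa^2\le N$. Suppose that either
\begin{enumerate}
\item[(a)] $4m_0\le n$, or
\item[(b)] $2Yh+5\le n$ and $8m_0q^D\le N$.
\end{enumerate}
Then $Q(m,n,N)=\Omega\bigl(\Adv(f)\sqrt{N/Y}/\kappa^2\bigr)$, even for a fixed pattern and a fixed layout.
\end{lemma}

\subsection{The Hard Instances}
For $u\in[0..2q-1]^D$, let $\langle u\rangle\in[0..B-1]$ be the integer whose digits in base $2q$ are $u$. For $i,s\in[0..q-1]^D$, adding them as integer vectors gives $\langle i+s\rangle=\langle i\rangle+\langle s\rangle$. Fix an injective map $\code$ from $\F^d$ to $\kappa$-bit words that begin with $1$. Fix also a set $I\subseteq\F^D$ of size $h$, and let
\[
H=\left\lfloor\frac{N}{8Yh\kappa^2}\right\rfloor\ge h .
\]

\paragraph{Pattern.}
In this section positions are numbered from $0$. The pattern consists of zones $0,\ldots,Y$, followed by $m-m_0$ zeros. Each zone has $B$ words of $\kappa$ bits. In zone $0$, word $\langle u\rangle$ is $10^{\kappa-1}$ if $u\in[0..q-1]^D$, and $0^\kappa$ otherwise. In zone $y\ge1$, word $\langle u\rangle$ is $\code(\pi_y(u\bmod q))$.

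\paragraph{Layout.}
We number the columns of $T$ starting from $1-\kappa B$. In case (a) they are used as follows.
\begin{itemize}
\item Column $0$ is the segment $\{1\}$.
\item For $y\in[1..Y]$ and $i\in I$, the $\kappa$ columns starting at $\kappa(yB+\langle i\rangle)$ form a segment of $\kappa H+h$ strings, called \emph{probe} $(y,i)$.
\item Every other column below $m_0$ is \emph{free}: it is the segment $\{0,1\}$.
\item Columns $[m_0..m-1]$ form the segment $\{0^{m-m_0}\}$.
\item The remaining segments each hold a single string of ones. They bring the totals to exactly $n$ segments and $N$ characters.
\end{itemize}
To see that the last step is possible, note that the probes have at most $2Yh\kappa^2H\le N/4$ characters. The other columns below $m_0$ have at most $4m_0\le N/4$ characters, and the segment of zeros has at most $N/4$. Together they form at most $2m_0+1<n$ segments, and at least $N/4\ge n$ characters remain.

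The pattern ends with $0$, so an occurrence cannot end beyond column $m-1$. It therefore starts at a column $-\sigma$ with $0\le\sigma<\kappa B$, and column $c$ faces pattern position $c+\sigma$. Column $0$ forces $\sigma=\kappa\langle s\rangle$ for some $s\in\F^D$. The segment of zeros then faces only zeros, and probe $(y,i)$ faces word $\langle i+s\rangle$ of zone $y$, which is $\code(\pi_y(i)+\pi_y(s))$.

For $(y,a)\in U$, call $\code(\pi_y(i)+a)$ its \emph{token} for probe $(y,i)$. We have shown the following.
\begin{quote}
$(\ast)$ $P$ occurs in $T$ if and only if there is $s\in\F^D$ such that every probe $(y,i)$ contains the token of $(y,\pi_y(s))$.
\end{quote}

In case (b), we merge each maximal run of free columns into one segment before padding. This segment lists the distinct strings that the $q^D$ shifts $\sigma=\kappa\langle s\rangle$ place on the run, with zeros in uncovered columns. Property $(\ast)$ is unaffected. The columns below $m_0$ outside the probes now have at most $2m_0q^D\le N/4$ characters. There are at most $2Yh+4<n$ segments, so padding is again possible.

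\paragraph{Contents of the probes.}
The list of a probe has $H$ \emph{buckets} of $\kappa$ slots each, and $h$ extra slots. The extra slots of probe $(y,i)$ hold the tokens of all pairs $(y,a)\notin V$.

A \emph{state} of a variable $v=(y,a)\in V$ is a map $\omega_v\colon I\to[1..H]\cup\{\bot\}$ that takes the value $\bot$ at most once. In probe $(y,i)$, the token of $v$ is stored in bucket $\omega_v(i)$, and it is absent if $\omega_v(i)=\bot$. Let $\Lambda^1$ be the set of states without $\bot$, and $\Lambda^0$ the set of all other states. For $x\in\{0,1\}^V$ let $\Lambda_x=\prod_v\Lambda^{x_v}$.

A variable $v=(y,a)$ \emph{touches} bucket $r$ of probe $(y,i)$ if $\omega_v(i)\in\{r,\bot\}$. Call $\omega=(\omega_v)_{v\in V}$ \emph{good} if every bucket is touched by at most $\kappa$ variables. A good $\omega$ defines a GD string as follows. Each bucket lists its tokens in sorted order, and every unused slot of a probe holds a $0$ followed by the slot number in $\kappa-1$ bits. The strings of a probe are then distinct. By $(\ast)$, for good $\omega\in\Lambda_x$ the pattern occurs if and only if $f(x)=1$.

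Fix $x$ and draw $\omega\in\Lambda_x$ uniformly. At most $h$ variables can touch a given bucket. They do so independently, each with probability at most $1/H+1/h\le2/h$. There are at most $2^\kappa$ buckets, so
\begin{equation}
\label{eq:good}
\Pr[\omega\text{ is not good}]\le2^\kappa\binom h\kappa\Bigl(\frac2h\Bigr)^\kappa\le\frac{4^\kappa}{\kappa!}\le\frac1{100}.
\end{equation}

\subsection{The Adversary Argument}
The variables share buckets, so the composition theorem of~\cite{HLS07} does not apply directly. We use the matrix construction behind it and bound the effect of the sharing.

For a real $\Lambda^1\times\Lambda^0$ matrix $A$, let $\widehat A=\bigl(\begin{smallmatrix}\mathrm{Id}&A\\A^{\mathsf T}&\mathrm{Id}\end{smallmatrix}\bigr)$, indexed by $\Lambda^1\cup\Lambda^0$. Let $M$ be a matrix with rows and columns labeled by elements of $\{0,1\}^V$. The \emph{lift} of $M$ by matrices $(A_v)_{v\in V}$ replaces each row or column labeled $x$ with one copy for each $\omega\in\Lambda_x$. Its entries are $M[x,x']\prod_v\widehat A_v[\omega_v,\omega'_v]$.

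\begin{lemma}[cf.~\cite{HLS07}]
\label{lem:lift}
If $\|A_v\|\le1$ for all $v$, then the lift has norm at most $\|M\|$.
\end{lemma}
\begin{proof}
Each $\widehat A_v$ is positive semidefinite, so it is the Gram matrix of vectors indexed by states. The vectors indexed by $\Lambda^1$ are orthonormal, and so are those indexed by $\Lambda^0$. Their tensor products $g_\omega$ over all $v$ are thus orthonormal within each $\Lambda_x$. The lift is the matrix of $M\otimes\mathrm{Id}$ between two orthonormal families of vectors $e_j\otimes g_\omega$, where $j$ ranges over the rows of $M$ in one family and over its columns in the other.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We allow a query to return a whole bucket. Two such queries simulate a character query, so it suffices to prove the bound for them.

Let $\Gamma$ be an adversary matrix for $f$. Let $A$ have entry $1/\sqrt{hH}$ when the column state is obtained from the row state by replacing one value with $\bot$, and entry $0$ otherwise. It has $h$ nonzero entries in each row and $H$ in each column. Hence $\|A\|=1$, attained by the uniform unit vectors. Let $\Gamma^*$ be the lift of $\Gamma$ with all $A_v=A$, and let $\Gamma'$ be its submatrix of good rows and columns.

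Take unit vectors $\xi,\zeta$ with $\xi^{\mathsf T}\Gamma\zeta=\|\Gamma\|$. Replace each coordinate labeled $x$ with that multiple of the uniform unit vector on $\Lambda_x$. The resulting unit vectors give the value $\|\Gamma\|$ on $\Gamma^*$. By~\eqref{eq:good}, zeroing the coordinates that are not good moves each vector by at most $1/10$. Since $\|\Gamma^*\|\le\|\Gamma\|$ by Lemma~\ref{lem:lift}, we obtain $\|\Gamma'\|\ge\frac45\|\Gamma\|$.

Now consider the query to bucket $r$ of probe $(y,i)$, and let $\Delta$ be its difference matrix. For two states, let $E$ be $1$ if both or neither map $i$ to $r$, and $0$ otherwise. Order the variables with first coordinate $y$. With $u$ and $v$ ranging over these variables,
\[
\Delta[\omega,\omega']=1-\prod_vE[\omega_v,\omega'_v]
=\sum_v\bigl(1-E[\omega_v,\omega'_v]\bigr)\prod_{u<v}E[\omega_u,\omega'_u].
\]
Write $\Gamma^*\circ\Delta=\sum_vM_v$ accordingly.

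In $M_v$, the factor $\widehat A$ of each $u<v$ keeps its identity blocks and loses some entries of $A$. As $A$ is nonnegative, the remaining block has norm at most $1$. The factor of $v$ loses its identity blocks, and keeps only the entries of $A$ in which the value $r$ at $i$ is replaced with $\bot$. These entries form $1/\sqrt{hH}$ times a partial permutation matrix. Therefore $\sqrt{hH}\,M_v$ is a lift of $\Gamma\circ\Delta_v$ by matrices of norm at most $1$, and
\[
\|M_v\|\le\|\Gamma\circ\Delta_v\|/\sqrt{hH}.
\]

Moreover, $M_v$ is supported on the rows and columns in which $v$ touches the bucket. Let $\Pi_v$ denote the projection onto these coordinates, on either side. A unit vector $\xi$ supported on good coordinates has $\sum_v\|\Pi_v\xi\|^2\le\kappa$. For two such vectors, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_v\xi^{\mathsf T}M_v\zeta\Bigr|
\le\max_v\|M_v\|\sum_v\|\Pi_v\xi\|\,\|\Pi_v\zeta\|
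\le\kappa\max_v\|M_v\|.
\]
Thus $\|\Gamma'\circ\Delta\|\le\kappa\max_v\|\Gamma\circ\Delta_v\|/\sqrt{hH}$. The lemma follows from Theorem~\ref{thm:adv} and $hH=\Omega(N/(Y\kappa^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
First, $Q(m,n,N)=\Omega(\sqrt N)$ always holds. Indeed, let $P=10^{m-1}$, let every segment hold one string, and let the last $m-1$ characters of $T$ be zeros. Then \smgd is the OR of the other $N-m+1$ bits. This settles the case $\mu<32\kappa$.

Otherwise let $q$ be the largest prime with $16\kappa q\le\mu$. By Bertrand's postulate, $q=\Omega(\mu/\kappa)$. Take $d=D=Y=1$, $\pi_1(s)=s$ and $V=U$. Then $f$ is the OR of $q$ bits and $m_0=4\kappa q$. Lemma~\ref{lem:embed}(a) applies and gives $\Omega(\sqrt{qN}/\kappa^2)=\tilde\Omega(\sqrt{\mu N})$.
\end{proof}

\section{Dropping Assumptions}
\label{sec:dropping}
Theorem~\ref{thm:lower}(i) matches our algorithm only when $m\le\min\{n,\sqrt N\}$. To go beyond this range, we replace the OR with a coset formula that has many more terms than variables.

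Fix an integer $d\ge3$, and let $q$ be a prime that is sufficiently large in terms of $d$. In the next three subsections, $\tilde O$ and $\tilde\Omega$ hide powers of $\log q$, and all hidden constants and exponents may depend on $d$. Let $D=2d$, $Y=q$ and $G=q^{2d}$, and identify $[1..Y]$ with $\F$. We view $s\in\F^{2d}$ as a polynomial of degree less than $2d$, and define the linear maps
\[
\pi_y(s)=\bigl(s(y),s'(y),\ldots,s^{(d-1)}(y)\bigr).
\]
Join each $s$ to the $q$ points $(y,\pi_y(s))$ of $U$. This is the bipartite graph of Kalev and Ta-Shma~\cite{KT22}. For $S\subseteq U$, let $X_j(S)$ be the set of polynomials with at least $j$ neighbors in $S$.

\subsection{Choosing the Variables}
The next lemma is a weak form of the expansion proved in~\cite{KT22}. Its proof follows their method, which builds on Kopparty~\cite{Kop15}.

\begin{lemma}
\label{lem:incidence}
Two distinct polynomials have at most one common neighbor. Moreover, there is $\delta=\Theta(q^{-1/(d+1)})$ such that any $X\subseteq\F^{2d}$ and any $C\subseteq U$ with $|C|<q^d$ are joined by at most $\delta q(|X|+|C|)$ edges.
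\end{lemma}
\begin{proof}
If two polynomials have two common neighbors, their difference has two roots of multiplicity at least $d$. Its degree is less than $2d$, so it is zero.

Let $b=\lceil q^{d/(d+1)}\rceil\le q$. Since $b^{d+1}>|C|$, some nonzero polynomial $R_0(t,z_0,\ldots,z_{d-1})$ with all individual degrees below $b$ vanishes on $C$. As long as $R_j$ involves a $z$-variable, let $R_{j+1}$ be its derivative with respect to the one of largest index. All $R_j$ are nonzero, because individual degrees are below $q$. After at most $db$ steps the sequence ends with a polynomial in $t$ alone.

The univariate polynomial $R_j[s]=R_j(t,s(t),\ldots,s^{(d-1)}(t))$ has degree at most $2d^2b$. Let $j(s)$ be the least $j$ for which it is nonzero. Discard the edge from $s$ to $(y,\pi_y(s))$ if $y$ is a root of $R_{j(s)}[s]$. This discards at most $2d^2b$ edges for each $s\in X$.

Consider a remaining edge from $s$ to $(y,a)\in C$, and let $j=j(s)$. Then $R_j(y,a)\ne0$, so $j\ge1$ and $R_{j-1}[s]=0$. Let $z_e$ be the $z$-variable of largest index in $R_{j-1}$. Differentiating the identity $R_{j-1}[s]=0$ a total of $i\ge1$ times expresses $R_j[s]\cdot s^{(e+i)}$ as a fixed polynomial in $t,s,\ldots,s^{(e+i-1)}$. Evaluating at $y$ determines all derivatives of $s$ at $y$, one after another, from $(y,a)$ and $j$. As $q>2d$, they determine $s$. So each point of $C$ has at most $db$ remaining edges, and we can take $\delta=2d^2b/q$.
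\end{proof}

We now sample the variables, so that terms become short and a small set of variables meets few terms in many places. The union bound is taken over small subsets that determine larger sets, in the spirit of the container method~\cite{KW82}.

\begin{lemma}
\label{lem:sample}
Let $\tau=1+6d(d+1)$ and $\lambda=32\log_2G$. There is a set $V\subseteq U$ such that
\begin{enumerate}
\item[(i)] $8\log_2G\le|L_s|\le\lambda$ for every $s$;
\item[(ii)] $|X_\tau(S)|\le q|S|$ for every $S\subseteq V$ with $|S|\le q^{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each point of $U$ in $V$ independently with probability $p=16\log_2(G)/q$. By Chernoff bounds, (i) fails for a given $s$ with probability at most $2G^{-2}$. So (i) holds with probability $1-o(1)$.

Let $\gamma=1/(3d+3)$ and $\rho=\gamma/(8d+16)$, and note that $\sqrt\delta\log q=o(q^{-\gamma})$. Take $1\le r\le q^{d-1}$, $1\le j<\tau$, and $F\subseteq U$ with $|F|\le2\rho r$. Let $C(r,j,F)$ consist of the $c=\lceil\sqrt\delta\,qr\rceil<q^d$ points with the most neighbors in $X_j(F)$, with ties broken in a fixed way. By Lemma~\ref{lem:incidence}, each point outside $C(r,j,F)$ has at most
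\begin{equation}
\label{eq:outside}
\delta q+\sqrt\delta\,|X_j(F)|/r
\end{equation}
neighbors in $X_j(F)$.

The probability that $V$ contains at least $r/2$ points of $C(r,j,F)$ is at most $(2\mathrm ecp/r)^{\lceil r/2\rceil}\le q^{-\gamma r/2}$. For given $r$ there are at most $(|U|+1)^{2\rho r}\le q^{\gamma r/4}$ sets $F$, and $\tau\sum_{r\ge1}q^{-\gamma r/4}=o(1)$. We can thus fix $V$ that satisfies (i) and contains fewer than $r/2$ points of every $C(r,j,F)$.

To prove (ii), let $S\subseteq V$ have size $r\in[1..q^{d-1}]$, and let $1\le j<\tau$. Put each element of $S$ in $F$ independently with probability $\rho$. With probability at least $1/2$ we have $|F|\le2\rho r$, and then more than half of $S$ lies outside $C(r,j,F)$. By averaging and~\eqref{eq:outside}, there is $v\in S$ that, with probability at least $1/4$, has at most
\[
\theta=\delta q+\sqrt\delta\,|X_j(S)|/r
\]
neighbors in $X_j(F)$.

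Let $g$ be the number of neighbors of $v$ in $X_{j+1}(S)$. For each of them, choose $j$ of its neighbors in $S\setminus\{v\}$. By Lemma~\ref{lem:incidence}, the chosen sets are disjoint. The number of neighbors of $v$ in $X_j(F)$ is therefore at least a binomial variable with mean $g\rho^j$. If $g\rho^j\ge2\theta$, then by Chebyshev's inequality this variable is at most $\theta$ with probability at most $2/\theta<1/4$, a contradiction. Hence $g<2\rho^{-\tau}\theta$.

Deleting $v$ from $S$ removes at most $g$ elements from $X_{j+1}(S)$. We repeat the argument on the remaining set until it is empty. Since $X_j$ only shrinks along the way,
\[
|X_{j+1}(S)|\le2\rho^{-\tau}\Bigl(\delta qr+\sqrt\delta\,(1+\ln r)\,|X_j(S)|\Bigr)
\le\frac{qr}4+q^{-\gamma}|X_j(S)|.
\]
Finally, $|X_1(S)|\le q^{2d}$ and $\gamma(\tau-1)=2d$, so $|X_\tau(S)|\le qr/2+1\le qr$.
\end{proof}

From now on, $f$ is the coset formula defined by this set $V$.

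\subsection{Measuring Progress}
We want a number $\phi_S(s)$ that says how close a set $S$ of variables comes to exposing the term $L_s$. It must be $1$ when $|S\cap L_s|$ is large, and the vector $\phi_S$ must move little when one variable is added. A plain threshold on $|S\cap L_s|$ fails, because one variable can push many terms over it. We therefore treat a variable that lies in many nearly exposed terms as if it were already in the set, and iterate. Stability comes from maximizing a strongly concave function, a device familiar from learning theory~\cite{BE02}.

\begin{lemma}
\label{lem:progress}
There are vectors $\phi_S\in[0,1]^{\F^{2d}}$, for $S\subseteq V$, such that
\begin{enumerate}
\item[(i)] $\|\phi_\emptyset\|\le1$;
\item[(ii)] $\phi_S(s)=1$ whenever $|S|\le q^{d-1}$ and $|S\cap L_s|\ge\tau d$;
\item[(iii)] $\|\phi_S-\phi_{S'}\|=\tilde O(q^2)$ whenever $S$ and $S'$ differ in one element.
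\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=\ln G$. For $\psi\in[0,1]^{\F^{2d}}$, the \emph{load} of $v\in V$ is $\ell_v(\psi)=\sum_{s:\,v\in L_s}\psi_s$. For $z\in[0,1]^V$, let $\psi(z)$ maximize $K_z(\psi)-R(\psi)$, where
\[
K_z(\psi)=\beta\sum_vz_v\min\{\ell_v(\psi),q^4\},\qquad
R(\psi)=\sum_s\psi_s(\ln\psi_s-1+\tau\beta),
\]
and $0\ln0=0$. The function $K_z$ is concave and nondecreasing. The function $R$ is strictly convex, with $\partial R/\partial\psi_s=\ln\psi_s+\tau\beta$. So the maximizer is unique and all its coordinates are positive.

Write $\ell_v$ for the loads at $\psi(z)$, and define $z^+\in[0,1]^V$ by clipping $2\sqrt{\ell_v}/q^2-1$ to $[0,1]$. Thus $z^+_v>0$ exactly when $\ell_v>q^4/4$, and $z^+_v<1$ exactly when $\ell_v<q^4$. We prove three properties of the step from $z$ to $z^+$.

\emph{Shrinking.} If $s\notin X_\tau(\supp z)$, the left derivative of the objective in $\psi_s$ is at most $(\tau-1)\beta-\ln\psi_s-\tau\beta$. It is nonnegative at the maximizer, so
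\begin{equation}
\label{eq:small}
\psi_s(z)\le1/G\qquad\text{for }s\notin X_\tau(\supp z).
\end{equation}
Suppose that $r=|\supp z|\le q^{d-1}$. Lemma~\ref{lem:sample} gives $\sum_s\psi_s(z)\le1+qr$ and $\sum_v\ell_v\le\lambda(1+qr)$. Hence $|\supp z^+|\le4\lambda(1+qr)/q^4$. This is less than $1$ for $r=0$ and at most $r/q$ for $r\ge1$. In both cases $|\supp z^+|\le r/q$.

\emph{Saturation.} Suppose that $L_s$ has $\tau$ variables with $z_v=1$ and $z^+_v<1$. If $\psi_s(z)<1$, the right derivative of the objective in $\psi_s$ is at least $\tau\beta-\ln\psi_s-\tau\beta>0$, which is impossible. So $\psi_s(z)=1$.

\emph{Stability.} Let $\psi=\psi(z)$ and $\bar\psi=\psi(\bar z)$, with loads $\ell$ and $\bar\ell$. Let $\eta=\|\sqrt\psi-\sqrt{\bar\psi}\|$, where roots are taken coordinatewise. Optimality of $\psi$ and concavity of $K_z$ give $K_z(\bar\psi)-K_z(\psi)\le\nabla R(\psi)\cdot(\bar\psi-\psi)$. Adding the symmetric inequality for $\bar\psi$ yields
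\begin{equation}
\label{eq:stable}
\sum_s(\psi_s-\bar\psi_s)\ln\frac{\psi_s}{\bar\psi_s}
\le\beta\sum_v(z_v-\bar z_v)\bigl(\min\{\ell_v,q^4\}-\min\{\bar\ell_v,q^4\}\bigr).
\end{equation}
For $a,b>0$ we have $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, by Cauchy--Schwarz applied to $\int_b^at^{-1/2}\,dt$. So the left side is at least $4\eta^2$. On the right, the two minima differ by at most $2q^2|\sqrt{\ell_v}-\sqrt{\bar\ell_v}|$. Since $\sqrt{\ell_v}$ is the norm of $\sqrt\psi$ restricted to the terms containing $v$, the triangle inequality gives
\[
\sum_v\Bigl(\sqrt{\ell_v}-\sqrt{\bar\ell_v}\Bigr)^2
\le\sum_v\sum_{s:\,v\in L_s}\Bigl(\sqrt{\psi_s}-\sqrt{\bar\psi_s}\Bigr)^2\le\lambda\eta^2 .
\]
The right side of~\eqref{eq:stable} is thus at most $2\beta q^2\sqrt\lambda\,\eta\,\|z-\bar z\|$. We conclude that
\begin{equation}
\label{eq:lipschitz}
\eta\le\tfrac12\beta q^2\sqrt\lambda\,\|z-\bar z\|,\qquad
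\|z^+-\bar z^+\|\le\frac{2\sqrt\lambda\,\eta}{q^2}\le\beta\lambda\|z-\bar z\|.
\end{equation}

Now let $z^{(0)}$ be the indicator vector of $S$, let $z^{(t+1)}=(z^{(t)})^+$, and set
\[
\phi_S(s)=\max_{0\le t<d}\sqrt{\psi_s(z^{(t)})}.
\]
If $S=\emptyset$, all $z^{(t)}$ vanish by shrinking, and~\eqref{eq:small} gives (i).

If $|S|\le q^{d-1}$, shrinking gives $z^{(d)}=0$. So each $v\in S\cap L_s$ has a step $t<d$ with $z^{(t)}_v=1$ and $z^{(t+1)}_v<1$. Among $\tau d$ such variables, $\tau$ share the same step, and saturation gives (ii).

Finally, if $S$ and $S'$ differ in one element, \eqref{eq:lipschitz} bounds $\|\phi_S-\phi_{S'}\|$ by $\sum_{t<d}\frac12\beta q^2\sqrt\lambda\,(\beta\lambda)^t=\tilde O(q^2)$. This is (iii).
\end{proof}

\subsection{The Adversary Matrix}
As in~\cite{BS13,BR14}, we stack one block per term. Each block is an operator that is diagonal in the Fourier basis, restricted to the inputs that satisfy the term. After normalization, such a restriction can increase norms by a factor polynomial in $G$. We avoid this loss by using only characters that involve a constant number of the term's variables.

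\begin{lemma}
\label{lem:hard}
$\Adv(f)=\tilde\Omega(q^{d-2})$.
\end{lemma}
\begin{proof}
For $S\subseteq V$ let $\chi_S(x)=2^{-|V|/2}(-1)^{\sum_{v\in S}x_v}$. These vectors form an orthonormal basis. Let $\mathcal R_s$ restrict a vector to the subcube where $x_v=1$ for all $v\in L_s$, and multiply it by $2^{|L_s|/2}$. Up to sign, $\mathcal R_s\chi_S$ is the unit character of that subcube indexed by $S\setminus L_s$. At most $J=(\lambda+1)^{\tau d}=\tilde O(1)$ sets $S$ with $|S\cap L_s|\le\tau d$ have the same $S\setminus L_s$. By Cauchy--Schwarz, $\mathcal R_s$ has norm at most $\sqrt J$ on the span of the $\chi_S$ with $|S\cap L_s|\le\tau d$.

Given real coefficients $\xi_S(s)$, let $M(\xi)$ be the matrix obtained by stacking the blocks
\[
\mathcal R_s\sum_S\xi_S(s)\,\chi_S\chi_S^{\mathsf T},\qquad s\in\F^{2d}.
\]
Suppose that $\xi_S(s)=0$ whenever $|S\cap L_s|>\tau d$. For $u=\sum_Su_S\chi_S$ we then have $\|M(\xi)u\|^2\le J\sum_s\sum_S\xi_S(s)^2u_S^2$, and so
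\begin{equation}
\label{eq:norm}
\|M(\xi)\|\le\sqrt J\,\max_S\|\xi_S\|.
\end{equation}

We choose the coefficients
\[
\alpha_S(s)=\bigl(1-\phi_S(s)\bigr)\max\{0,\,1-|S|/q^{d-1}\}.
\]
By Lemma~\ref{lem:progress}(ii), $\alpha_S(s)=0$ whenever $|S\cap L_s|\ge\tau d$. Every row of $M(\alpha)$ is labeled by a $1$-input of $f$. Let $\Gamma$ be the submatrix formed by the columns labeled by $0$-inputs.

We have $\|M(\alpha)\chi_\emptyset\|=\|\alpha_\emptyset\|\ge\sqrt G-1$, and $\|M(\alpha)\|\le\sqrt{JG}$ by~\eqref{eq:norm}. By Lemma~\ref{lem:sample}(i), the $1$-inputs are at most a fraction $G^{-7}$ of all inputs. Zeroing their coordinates moves $\chi_\emptyset$ by at most $G^{-7/2}$. Therefore
\[
\|\Gamma\|\ge\sqrt G-1-\sqrt{JG}\,G^{-7/2}\ge q^d/2 .
\]

Let $Z_v$ multiply each coordinate labeled $x$ by $(-1)^{x_v}$. Then $M\circ\Delta_v=(M-Z_vMZ_v)/2$ for any matrix $M$ labeled by inputs. Also $Z_v\mathcal R_s=\mathcal R_sZ_v$ and $Z_v\chi_S=\chi_{S\triangle\{v\}}$. It follows that
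\[
M(\alpha)\circ\Delta_v=\tfrac12M(\xi),\qquad\text{where }\xi_S=\alpha_S-\alpha_{S\triangle\{v\}}.
\]
These coefficients vanish when $|S\cap L_s|>\tau d$. By Lemma~\ref{lem:progress}(iii), $\|\xi_S\|\le\tilde O(q^2)+\sqrt G/q^{d-1}=\tilde O(q^2)$. Deleting columns cannot increase the norm, so~\eqref{eq:norm} gives $\|\Gamma\circ\Delta_v\|=\tilde O(q^2)$.
\end{proof}

\subsection{Final Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Choose $d\ge3$ with $7/(4d+4)\le\varepsilon$, and let $q$ be the largest prime with
\[
8\kappa^2(2q)^{2d+2}\le\mu .
\]
If there is no such prime, or if it is too small for the lemmas above, then $\mu=O(\kappa^2)$. In that case the bound $\Omega(\sqrt N)$ from the proof of part (i) suffices. Otherwise, Bertrand's postulate gives $q=\tilde\Omega(\mu^{1/(2d+2)})$.

Our formula has $Y=q$, $h=q^d$ and $m_0=\kappa(q+1)(2q)^{2d}\le\mu/8$. Thus $4m_0\le m$ and $8Yh^2\kappa^2\le\mu\le N$. If $\mu=\min\{m,n\}$, condition (a) of Lemma~\ref{lem:embed} holds. If $\mu=\min\{m,n^2,\sqrt N\}$, then
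\[
n\ge\sqrt\mu\ge2(2q)^{d+1}\ge2Yh+5\quad\text{and}\quad8m_0q^{2d}\le\mu^2\le N,
\]
so condition (b) holds. In both cases, Lemmas~\ref{lem:embed} and~\ref{lem:hard} give
\[
Q(m,n,N)=\tilde\Omega\bigl(q^{d-5/2}\sqrt N\bigr)
=\tilde\Omega\bigl(\mu^{1/2-7/(4d+4)}\sqrt N\bigr).\qedhere
\]
\end{proof}

\section{Revisiting Previous Results}
\label{sec:revisiting}
For $m=n=\lfloor N/4\rfloor$, our theorems show that the quantum time and query complexities of \smgd are both $N^{1\pm o(1)}$. So in the regime where~\cite{EKM26} considered a lower bound with exponent $3/2$ plausible, the correct exponent is $1$. Since GD strings are a special case of elastic degenerate strings, the lower bounds apply to those as well.

The formula of Section~\ref{sec:dropping} also has a consequence outside string matching. Childs, Kimmel and Kothari~\cite{CKK12} showed that a DNF with $\nu$ variables and $O(\nu)$ terms can be evaluated with $O(\nu^{3/4})$ quantum queries, and gave a linear-size depth-two circuit that needs $\Omega(\nu^{0.555})$. The exponent of their upper bound is the right one.

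\begin{corollary}
For every $\varepsilon>0$ and infinitely many $\nu$, there is a monotone DNF with $\nu$ variables and at most $\nu$ terms whose quantum query complexity is $\Omega(\nu^{3/4-\varepsilon})$.
\end{corollary}
\begin{proof}
Replace each variable of $f$ with the AND of $q^d$ new variables. The result is a monotone DNF with $q^{2d}$ terms and, after adding unused variables, $\nu=q^{2d+1}$ variables. When each variable of a Boolean function $f$ is replaced with a copy of a Boolean function $g$ on its own variables, the adversary bound of the result is at least $\Adv(f)\Adv(g)$~\cite{HLS07}. By Lemma~\ref{lem:hard}, it is $\tilde\Omega(q^{3d/2-2})$ here. The exponent $(3d/2-2)/(2d+1)$ tends to $3/4$ as $d$ grows.
\end{proof}

\end{document}
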